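\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\textup{\alph{enumi})}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\tb}{t_{\mathrm b}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Heat kernel estimates via Jensen's inequality]{Heat kernel estimates for non-local Schr\"odinger operators via the first jump and Jensen's inequality}
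\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp large-time estimates, due to Kaleta and Schilling, for the heat kernel of $H=-L+V$. Here $L$ generates a symmetric L\'evy process with the direct jump property and $V$ is a confining potential. Conditioning on a single jump reduces the kernel to a matrix element of $e^{-tH}$ between two translates of the truncated jump density. We bound this matrix element from both sides by Jensen's inequality, combined with Duhamel's formula for the upper bound. The proof needs no boundary Harnack inequality, no killed processes and no prior information on the decay of the ground state.
\end{abstract}

\maketitle

\section{Introduction, assumptions and statement of the main result}\label{sec1}

Let $L$ be the generator of a symmetric L\'evy process in $\real^d$, and let $V$ be a locally bounded potential which tends to infinity at infinity. The large-time behaviour of the kernel $u_t(x,y)$ of $U_t=e^{-tH}$, $H=-L+V$, was first studied through intrinsic ultracontractivity, a notion due to Davies and Simon \cite{DS}; see \cite{KuSi,KL,KKL} for non-local operators. This property says that $u_t(x,y)$ is comparable with $e^{-\lambda_0t}\varphi_0(x)\varphi_0(y)$, where $\lambda_0$ is the lowest eigenvalue of $H$ and $\varphi_0$ is the ground state. It fails, even for large $t$, if $V$ grows slowly.

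Kaleta and Schilling \cite[Theorem~1.1]{KS} found two-sided estimates which remain valid for arbitrarily slow growth. Our purpose is to give a simpler proof of their theorem. We state it first; the assumptions, together with the profiles $f,g$ and the constants $\tb,R_0,C_6,C_7$, are explained afterwards.

\begin{theorem}\label{th:main}
Assume \textup{(A1)--(A3)}. For every sufficiently large $R>R_0$ there is a constant $C\geq1$ such that the following estimates hold for all $t\geq 8\tb$.
\begin{enumerate}
\item If $|x|,|y|\leq R$, then
\[
 C^{-1}e^{-\lambda_0t}\leq u_t(x,y)\leq Ce^{-\lambda_0t}.
\]
\item If $|x|>R$ and $|y|\leq R$, then
\[
 C^{-1}e^{-\lambda_0t}\frac{\nu(x)}{V(x)}\leq u_t(x,y)=u_t(y,x)\leq Ce^{-\lambda_0t}\frac{\nu(x)}{V(x)}.
\]
\item If $|x|,|y|>R$, then
\[
 \frac1C\,\frac{F(\KK t,x,y)\vee e^{-\lambda_0t}\nu(x)\nu(y)}{V(x)V(y)}
 \leq u_t(x,y)\leq
 C\,\frac{F(t/\KK,x,y)\vee e^{-\lambda_0t}\nu(x)\nu(y)}{V(x)V(y)},
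\]
where $\KK=4C_6C_7^2$ and
\[
 F(\tau,x,y)=\int_{R-1<|z|<|x|\vee|y|}\big(f(|x-z|)\wedge1\big)\big(f(|z-y|)\wedge1\big)e^{-\tau g(|z|)}\,dz.
\]
\end{enumerate}
\end{theorem}

The free process $(X_t)_{t\geq0}$ is a L\'evy process in $\real^d$, $d\geq1$, with characteristic exponent
\[
 \psi(\xi)=\xi\cdot A\xi+\int_{\real^d\setminus\{0\}}\big(1-\cos(\xi\cdot z)\big)\nu(z)\,dz,
\]
where $A$ is a symmetric non-negative definite matrix and $\nu$ is an even L\'evy density. We write $P_t=e^{tL}$ for its semigroup. The assumptions are taken from \cite{KS}.

\begin{itemize}
\item[\textbf{(A1)}] \textbf{L\'evy density.} There are $f:(0,\infty)\to(0,\infty)$ and $C_1,C_2\geq1$, $C_3>0$ with
\begin{enumerate}
\item $C_1^{-1}f(|x|)\leq\nu(x)\leq C_1f(|x|)$ for $x\neq0$;
\item $f$ decreases to $0$;
\item $f(r)\leq C_2f(r+1)$ for $r\geq1$;
\item (\emph{direct jump property}) $\int_{|x-y|>1,\,|y|>1}f(|x-y|)f(|y|)\,dy\leq C_3f(|x|)$ for $|x|\geq1$.
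\end{enumerate}
\item[\textbf{(A2)}] \textbf{Free transition density.} $X_t$ has a density $p_t(x)$ which is continuous on $(0,\infty)\times\real^d$, and there are $\tb,C_4,C_5>0$ with
\[
 p_t(x)\leq C_4\big([e^{C_5t}f(|x|)]\wedge1\big),\qquad x\neq0,\ t\geq\tb.
\]
\item[\textbf{(A3)}] \textbf{Potential.} $V$ is a locally bounded Borel function, $V(x)\to\infty$ as $|x|\to\infty$, and there are $g:[0,\infty)\to(0,\infty)$, $R_0>0$ and $C_6,C_7\geq1$ with
\begin{enumerate}
\item $g=1$ on $[0,R_0)$, and $C_6^{-1}g(|x|)\leq V(x)\leq C_6g(|x|)$ for $|x|\geq R_0$;
\item $g$ increases on $[R_0,\infty)$;
\item $g(r+1)\leq C_7g(r)$ for $r\geq R_0$.
\end{enumerate}
\end{itemize}
In \cite{KS} the theorem is stated for $t>30\tb$, and (A2) also contains an off-diagonal bound on $p_t$ for small times. We do not need that bound, and we use the inequality in (A2) only at $t=\tb$.

The proof in \cite{KS} classifies the paths by the annuli which they visit on their way towards the origin. One inward move is estimated by iterating the boundary Harnack inequality of \cite{BKK}, and a second induction runs over the number of moves. The lower bounds use the Ikeda--Watanabe formula and heat kernels of killed processes. The rate $e^{-\lambda_0t}$ is obtained in a second pass, which imports the ground state estimates of \cite{KL}.

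We know of no other proof in this generality. Chen, Kaleta and Wang \cite{CKW} obtain estimates for all times by a different method, based on the L\'evy system and on sharp Dirichlet heat kernel bounds, but they treat the fractional Laplacian with doubling potentials. Related results concern Markov chains in discrete time \cite{CKSS}, the classical Laplacian \cite{BK}, and ground states for L\'evy-type processes \cite{KRS}.

Our proof is built around one quantity. Fix $m\geq0$ with $V+m\geq1$, and put
\begin{equation}\label{eq:def}
 w=V+m,\qquad k=\nu\wedge1,\qquad k_x=k(\cdot-x),\qquad \Phi_s(x,y)=\ip{k_x}{U_sk_y}.
\end{equation}
We split off from $X$ a compound Poisson process with jump intensity $k$. Conditioning on its first jump shows that $w(x)w(y)u_t(x,y)$ is comparable with $\Phi_t(x,y)$, up to a bounded shift of time. After that, all estimates take place in $L^2$. Duhamel's formula isolates the region where $V$ is small, which produces the term with $e^{-\lambda_0t}$. The function $F$ comes from Jensen's inequality, applied to the time average along a path for the upper bound and to a spectral measure for the lower bound.

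Each of these tools is classical. Splitting off jumps is a standard device in heat kernel estimates, see \cite{BGK}, and it was recently used for the exponential decay rate of Feynman--Kac semigroups in \cite{KMPW}. The two uses of Jensen's inequality are off-diagonal versions of well-known bounds for partition functions: Symanzik's upper bound \cite{Sy}, and the Peierls-type lower bound by coherent states of Berezin and Lieb \cite{Be,Li}. Deducing the decay of an eigenfunction from a resolvent bound is familiar from \cite{CMS}; see also \cite{KSS}. Lemma~\ref{lem:kw} and the truncation of the integral at the end of the proof are elementary observations which are essentially in \cite{KS}, and we prove them again.

Section~\ref{sec2} lists the standard facts which we quote. Section~\ref{sec3} reduces $u_t$ to $\Phi_s$. In Section~\ref{sec4} we estimate $\Phi_s$, prove Theorem~\ref{th:main}, and read off progressive intrinsic ultracontractivity.

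\begin{notation}
We abbreviate $T=\tb$ and $f_1=f\wedge1$, and set $k(0)=f_1(0)=1$. The scalar product of $L^2=L^2(\real^d)$ is $\ip{\cdot}{\cdot}$, and $B_r(x)$ is an open ball. The symbol $\lesssim$ denotes an inequality up to a constant factor, and $\asymp$ means both $\lesssim$ and $\gtrsim$. These constants may depend on $L$, $V$, the data in (A1)--(A3) and, once it is fixed, on $R$. They never depend on time or space variables or on a test function $h$.
\end{notation}

\section{Preliminaries}\label{sec2}

The operator $H$ is the form sum of $-L$ and $V$. It is self-adjoint and bounded below, and its semigroup is given by the Feynman--Kac formula
\[
 U_th(x)=\ex^x\Big[e^{-\int_0^tV(X_r)\,dr}h(X_t)\Big].
\]
For $t>0$ the operator $U_t$ has a continuous symmetric kernel. These kernels satisfy the Chapman--Kolmogorov equations and $0\leq u_t(x,y)\leq e^{mt}p_t(x-y)$; see \cite[Chapter~2, in particular Theorem~2.5]{DC}. The same facts hold for every locally bounded potential which is bounded below.

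Since $V$ is confining, the operators $U_t$ are compact, and they are positivity improving; see \cite[Lemma~3.1]{KKL}. Hence the bottom $\lambda_0$ of the spectrum of $H$ is a simple eigenvalue with a positive eigenfunction $\varphi_0$, $\|\varphi_0\|_2=1$ \cite[Section~XIII.12]{RS}. We take the version for which $U_t\varphi_0=e^{-\lambda_0t}\varphi_0$ holds at every point.

We need one more fact: if a L\'evy process $Y$ starts at $0$ and its L\'evy measure has bounded support, then
\begin{equation}\label{eq:moments}
 \ex\exp\Big(c\sup_{r\leq T}|Y_r|\Big)<\infty\quad\text{for every }c>0;
\end{equation}
see \cite[Theorems~25.3 and~25.18]{Sato}.

\section{Structure of the jumps and reduction of the heat kernel}\label{sec3}

\subsection{Properties of the functions $k$ and $w$}

The function $k$ is even, positive, bounded and integrable, and $k(x)\asymp f_1(|x|)$.

\begin{lemma}\label{lem:kw}
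There are $b,\gamma>0$ such that for all $x,y,z\in\real^d$
\begin{gather}
 e^{-b(1+|z|)}\leq\frac{k(x+z)}{k(x)},\ \frac{w(x+z)}{w(x)}\leq e^{b(1+|z|)},\label{eq:shift}\\
 k*k\leq\gamma k,\qquad k(x)k(y)\lesssim k(x-y).\label{eq:conv}
\end{gather}
\end{lemma}

\begin{proof}
By (A1.b,c) we have $f_1(r)\asymp f_1(r+1)$ for $r\geq0$. By (A3.a,b) and local boundedness, $w(x)\asymp g(|x|\vee R_0)$. Using monotonicity of the profiles and (A3.c), we see that $k$ and $w$ change at most by a fixed factor $e^b$ in a step of length at most $1$. We can go from $x$ to $x+z$ in at most $1+|z|$ such steps, and \eqref{eq:shift} follows.

For $|x|<1$ we have $k*k(x)\leq\|k\|_1\lesssim k(x)$. Let $|x|\geq1$. The part of $\int k(x-z)k(z)\,dz$ where $|z|\leq1$ or $|x-z|\leq1$ is $\lesssim k(x)$ by \eqref{eq:shift}, and the rest is $\lesssim k(x)$ by (A1.d). Finally,
\[
 k(x)k(y)\lesssim\int_{B_1(0)}k(x-z)k(z-y)\,dz\leq\gamma k(x-y).\qedhere
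\]
\end{proof}

\subsection{Decomposition at the first jump and related estimates}

We realize the process started at $x$ as $X=x+Y+Z$, where $Y$ and $Z$ are independent. Here $Z$ is a compound Poisson process with L\'evy density $k$ and rate $a=\|k\|_1$, and $Y$ is the symmetric L\'evy process with diffusion matrix $A$ and L\'evy density $\nu-k=(\nu-1)^+$. This last density has bounded support, because $\nu$ vanishes at infinity. By \eqref{eq:moments}, all moments of
\[
 \Theta=\exp\Big(b+b\sup_{r\leq T}|Y_r|\Big)
\]
are finite. By \eqref{eq:shift},
\begin{equation}\label{eq:Theta}
 \Theta^{-1}\leq\frac{k(x+Y_r)}{k(x)},\ \frac{w(x+Y_r)}{w(x)}\leq\Theta,\qquad x\in\real^d,\ 0\leq r\leq T.
\end{equation}
Fix $N\geq 1$ with $\pr(\Theta\leq N)\geq\frac12$. Since $w\geq1$,
\begin{equation}\label{eq:int}
 \int_0^Te^{-Nrw(x)}\,dr\asymp\frac1{w(x)}.
\end{equation}

\begin{lemma}\label{lem:free}
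There is $\beta>0$ such that $P_sk_y\lesssim e^{\beta s}k_y$ for all $s\geq0$ and $y\in\real^d$.
\end{lemma}

\begin{proof}
By translation invariance we may take $y=0$. For $s\leq T$, \eqref{eq:Theta} and \eqref{eq:conv} give
\[
 P_sk(x)\leq\ex[\Theta]\,\ex\big[k(x+Z_s)\big]
 =\ex[\Theta]\,e^{-as}\sum_{n\geq0}\frac{s^n}{n!}k^{*(n+1)}(x)
 \leq\ex[\Theta]\,e^{\gamma T}k(x).
\]
Define $\beta$ by $e^{\beta T}=\ex[\Theta]e^{\gamma T}$. The semigroup property yields $P_sk\leq e^{\beta(s+T)}k$ for all $s\geq 0$.
\end{proof}

The next lemma is the source of the factors $1/V$ in Theorem~\ref{th:main}. Its first inequality also occurs in \cite{KS}, where it is a consequence of the decomposition into annuli.

\begin{lemma}\label{lem:jump}
For all $x,y\in\real^d$, $t\geq T$ and Borel functions $h\geq0$,
\begin{align}
 u_{2T}(x,y)&\lesssim\frac{k(x-y)}{w(x)},\label{eq:jump-up}\\
 U_th(x)&\gtrsim\int_0^Te^{-Nrw(x)}\ip{k_x}{U_{t-r}h}\,dr.\label{eq:jump-low}
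\end{align}
\end{lemma}

\begin{proof}
The evolution before the first jump of $Z$ is described by the operators
\[
 S_rh(x)=e^{-ar}\,\ex\Big[e^{-\int_0^rV(x+Y_s)\,ds}h(x+Y_r)\Big].
\]
This jump occurs at an exponential time with rate $a$ and its size has density $k/a$; the time, the size and $Y$ are independent. The strong Markov property therefore gives
\begin{equation}\label{eq:first}
 U_th=S_th+\int_0^tS_r(k*U_{t-r}h)\,dr.
\end{equation}
Let $r\leq T$. Writing $V=w-m$ and using \eqref{eq:Theta}, we get
\[
 \ex\big[\Theta^{-1}e^{-r\Theta w(x)}\big]\lesssim\frac{S_rk_y(x)}{k(x-y)}\lesssim\ex\big[\Theta e^{-rw(x)/\Theta}\big].
\]
On the left we keep only the event $\{\Theta\leq N\}$. On the right we use $e^{-v/\Theta}\leq2\Theta^2(1+v)^{-2}$ for $v\geq0$, and $\ex[\Theta^3]<\infty$. The result is
\begin{equation}\label{eq:S}
 e^{-Nrw(x)}k(x-y)\lesssim S_rk_y(x)\lesssim\frac{k(x-y)}{(1+rw(x))^2},\qquad 0\leq r\leq T.
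\end{equation}

Since $S_r(k*U_{t-r}h)(x)=\int S_rk_y(x)\,U_{t-r}h(y)\,dy$, the lower bound in \eqref{eq:S} and \eqref{eq:first} imply \eqref{eq:jump-low}.

For $s\leq T$ we have $k*U_sk_y\leq e^{mT}k*P_sk_y\lesssim k_y$ by Lemma~\ref{lem:free} and \eqref{eq:conv}. Hence \eqref{eq:first} and the upper bound in \eqref{eq:S} give
\[
 U_Tk_y(x)\lesssim k(x-y)\left(\frac1{(1+Tw(x))^2}+\int_0^T\frac{dr}{(1+rw(x))^2}\right)\lesssim\frac{k(x-y)}{w(x)}.
\]
By (A2), $u_T(\cdot,y)\lesssim k_y$. Thus $u_{2T}(x,y)\lesssim U_Tk_y(x)$, which proves \eqref{eq:jump-up}.
\end{proof}

Applying the lemma at both $x$ and $y$ reduces the heat kernel to the function $\Phi_s$ from \eqref{eq:def}.

\begin{corollary}\label{cor:reduction}
For all $t>4T$ and $x,y\in\real^d$,
\[
 \inf_{t-2T\leq s\leq t}\Phi_s(x,y)\lesssim w(x)w(y)\,u_t(x,y)\lesssim\Phi_{t-4T}(x,y).
\]
\end{corollary}

\begin{proof}
For the upper bound, insert \eqref{eq:jump-up} twice into $u_t(x,y)=\ip{u_{2T}(x,\cdot)}{U_{t-4T}u_{2T}(y,\cdot)}$.

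Since $U_{t-r}$ is symmetric and $h$ is arbitrary, \eqref{eq:jump-low} says that
\[
 u_t(x,y)\gtrsim\int_0^Te^{-Nrw(x)}\,U_{t-r}k_x(y)\,dr
\]
for almost every $y$. This extends to every $y$, because the left side is continuous in $y$ and the right side is lower semicontinuous by Fatou's lemma. Applying \eqref{eq:jump-low} again, now to $U_{t-r}k_x(y)$, we obtain
\[
 u_t(x,y)\gtrsim\int_0^T\!\!\int_0^Te^{-Nrw(x)}e^{-Nr'w(y)}\,\Phi_{t-r-r'}(x,y)\,dr'\,dr.
\]
The lower bound follows from \eqref{eq:int}.
\end{proof}

\section{Estimates of the Schr\"odinger heat kernel}\label{sec4}

\subsection{The upper bound}

We raise the potential to a level at which killing outweighs the growth allowed by Lemma~\ref{lem:free}. Put
\[
 \widetilde V=V\vee(\lambda_0+\beta+1),\qquad q=\widetilde V-V,\qquad\widetilde H=H+q,\qquad\widetilde U_r=e^{-r\widetilde H}.
\]
The function $q$ is non-negative and bounded, and it has bounded support. By the Feynman--Kac formula and Lemma~\ref{lem:free},
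\begin{equation}\label{eq:tilde}
 \widetilde U_rk_y\leq e^{-(\lambda_0+\beta+1)r}P_rk_y\lesssim e^{-(\lambda_0+1)r}k_y,\qquad r\geq0.
\end{equation}
As a first consequence we recover, under (A1)--(A3), the ground state estimate of \cite{KL}.

\begin{lemma}\label{lem:gs}
We have $k*\varphi_0\asymp k$ and $\varphi_0\asymp k/w$ on $\real^d$.
\end{lemma}

\begin{proof}
Integrate \eqref{eq:jump-up} against $\varphi_0$, and use \eqref{eq:jump-low} with $t=T$, $h=\varphi_0$ together with \eqref{eq:int}. This gives $\varphi_0\asymp(k*\varphi_0)/w$, so it suffices to prove the first assertion. It also shows that $\varphi_0$ is bounded, since $k*\varphi_0\leq\|k\|_2$.

By \eqref{eq:conv}, $k*\varphi_0\gtrsim\ip{k}{\varphi_0}\,k$. For the converse, note that $(\widetilde H-\lambda_0)\varphi_0=q\varphi_0\lesssim k$ and $\widetilde H-\lambda_0\geq1$. By \eqref{eq:tilde}, almost everywhere,
\[
 \varphi_0=\int_0^\infty e^{\lambda_0r}\,\widetilde U_r(q\varphi_0)\,dr\lesssim k\int_0^\infty e^{-r}\,dr=k.
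\]
Hence $k*\varphi_0\lesssim k*k\lesssim k$.
\end{proof}

\begin{lemma}\label{lem:upper}
For all $s>0$ and $x,y\in\real^d$,
\[
 \Phi_s(x,y)\lesssim e^{-\lambda_0s}k(x)k(y)+\int_{\real^d}k_x(z)k_y(z)\,e^{-s(\widetilde V(z)-\beta)}\,dz.
\]
\end{lemma}

\begin{proof}
Duhamel's formula for the bounded perturbation $q$ gives
\begin{equation}\label{eq:duhamel}
 \Phi_s(x,y)=\ip{k_x}{\widetilde U_sk_y}+\int_0^s\ip{k_x}{U_{s-r}(q\,\widetilde U_rk_y)}\,dr.
\end{equation}
On the support of $q$ we have $k_y\lesssim k(y)$ by \eqref{eq:shift}, and $\varphi_0\gtrsim1$ by Lemma~\ref{lem:gs}. So \eqref{eq:tilde} implies $q\,\widetilde U_rk_y\lesssim e^{-(\lambda_0+1)r}k(y)\varphi_0$. The integral in \eqref{eq:duhamel} is therefore at most a constant times
\[
 k(y)\ip{k_x}{\varphi_0}\int_0^se^{-(\lambda_0+1)r}e^{-\lambda_0(s-r)}\,dr\lesssim e^{-\lambda_0s}k(x)k(y),
\]
where we used $k*\varphi_0\lesssim k$. For the other term, Jensen's inequality gives on every path
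\[
 e^{-\int_0^s\widetilde V(X_r)\,dr}\leq\frac1s\int_0^se^{-s\widetilde V(X_r)}\,dr.
\]
By the Markov property, $\widetilde U_sk_y\leq\frac1s\int_0^sP_r\big(e^{-s\widetilde V}P_{s-r}k_y\big)\,dr$. The symmetry of $P_r$ and Lemma~\ref{lem:free} now yield
\[
 \ip{k_x}{\widetilde U_sk_y}\leq\frac1s\int_0^s\ip{P_rk_x}{e^{-s\widetilde V}P_{s-r}k_y}\,dr\lesssim e^{\beta s}\ip{k_x}{e^{-s\widetilde V}k_y}.\qedhere
\]
\end{proof}

\subsection{The lower bound}

Fix $\chi\in C_c^\infty(B_1(0))$ with $\chi\geq0$ and $\|\chi\|_2=1$. Put
\[
 \chi_z=\chi(\cdot-z),\qquad\mu=\ip{\chi}{-L\chi}\in[0,\infty),\qquad V^*(z)=\sup_{B_1(z)}V^+.
\]

\begin{lemma}\label{lem:lower}
For all $s>0$ and $x,y\in\real^d$,
\[
 \Phi_s(x,y)\gtrsim e^{-\lambda_0s}k(x)k(y)+\int_{\real^d}k_x(z)k_y(z)\,e^{-s(V^*(z)+\mu)}\,dz.
\]
\end{lemma}

\begin{proof}
We treat the two terms separately. By \eqref{eq:conv} and Lemma~\ref{lem:gs}, $k_x\gtrsim k(x)k\gtrsim k(x)\varphi_0$. Hence
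\[
 \Phi_s(x,y)\gtrsim k(x)k(y)\ip{\varphi_0}{U_s\varphi_0}=e^{-\lambda_0s}k(x)k(y).
\]
Next, $\int\chi_z(v)\chi_z(v')\,dz\leq1$ for all $v,v'$ by the Cauchy--Schwarz inequality. We multiply this by $k_x(v)u_s(v,v')k_y(v')$, integrate in $v$ and $v'$, and use \eqref{eq:shift} on the support of $\chi_z$:
\[
 \Phi_s(x,y)\geq\int\ip{k_x\chi_z}{U_s(k_y\chi_z)}\,dz\gtrsim\int k_x(z)k_y(z)\ip{\chi_z}{U_s\chi_z}\,dz.
\]
Jensen's inequality for the spectral measure of $H$ associated with the unit vector $\chi_z$ gives
\[
 \ip{\chi_z}{U_s\chi_z}\geq e^{-s\ip{\chi_z}{H\chi_z}}\geq e^{-s(V^*(z)+\mu)}.\qedhere
\]
\end{proof}

\subsection{Sharp two-sided estimates}

The preceding results combine into a bound which holds on the whole space, with no distinction of cases.

\begin{theorem}\label{th:global}
Assume \textup{(A1)--(A3)}. For all $t>4T$ and $x,y\in\real^d$,
\[
 \frac{e^{-\lambda_0t}k(x)k(y)+\mathrm I_-}{w(x)w(y)}\lesssim u_t(x,y)\lesssim\frac{e^{-\lambda_0t}k(x)k(y)+\mathrm I_+}{w(x)w(y)},
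\]
where
\[
 \mathrm I_-=\int_{\real^d}k_xk_y\,e^{-t(V^*+\mu)}\,dz,\qquad
 \mathrm I_+=\int_{\real^d}k_xk_y\,e^{-(t-4T)(\widetilde V-\beta)}\,dz.
\]
\end{theorem}

\begin{proof}
Insert Lemmas~\ref{lem:upper} and~\ref{lem:lower} into Corollary~\ref{cor:reduction}. Note that $V^*+\mu\geq0$, and that $e^{-\lambda_0s}\asymp e^{-\lambda_0t}$ for $t-4T\leq s\leq t$.
\end{proof}

It remains to express this bound in terms of the profiles.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $g(r)\to\infty$, every sufficiently large $R$ satisfies
\begin{equation}\label{eq:R}
 R\geq R_0+2\quad\text{and}\quad g(R-1)\geq\mu\vee2C_6\beta.
\end{equation}
Fix such an $R$ and let $t\geq8T$. On $\{|x|\leq R\}$ we have $k\asymp w\asymp1$. On $\{|x|>R\}$ we have $k\asymp\nu$ and $w\asymp V$.

\medskip\noindent
a), b)\ \ By \eqref{eq:shift}, $k(x-y)\lesssim e^{b|y|}k(x)$ and $1\lesssim e^{b|y|}k(y)$. Since $\widetilde V-\beta\geq\lambda_0+1$, \eqref{eq:conv} gives
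\[
 \mathrm I_+\lesssim e^{-(\lambda_0+1)t}k(x-y)\lesssim e^{2b|y|-t}\,e^{-\lambda_0t}k(x)k(y).
\]
By Theorem~\ref{th:global} and symmetry, we have for all $x,y\in\real^d$
\begin{equation}\label{eq:ratio}
 1\lesssim\frac{w(x)w(y)\,u_t(x,y)}{e^{-\lambda_0t}k(x)k(y)}\lesssim1+e^{2b(|x|\wedge|y|)-t}.
\end{equation}
The right side is bounded if $|x|\wedge|y|\leq R$. This proves a) and b).

\medskip\noindent
c)\ \ By symmetry we may assume $|x|\geq|y|>R$. For $|z|>R-1$, (A3) and \eqref{eq:R} imply
\begin{gather*}
 V^*(z)+\mu\leq(C_6C_7+1)\,g(|z|)\leq\KK g(|z|),\\
 (t-4T)\big(\widetilde V(z)-\beta\big)\geq\frac t2\cdot\frac{g(|z|)}{2C_6}\geq\frac t\KK\,g(|z|).
\end{gather*}
The first line gives $\mathrm I_-\gtrsim F(\KK t,x,y)$, and the lower bound follows from Theorem~\ref{th:global}.

For the upper bound put $\tau=t/\KK$, and split $\mathrm I_+$ at $|z|=R-1$ and $|z|=|x|$. On the inner region we use \eqref{eq:shift} and $\widetilde V-\beta\geq\lambda_0$. On the other two we use the second line above, and on the outer one also the monotonicity of $g$ and \eqref{eq:conv}. This gives
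\[
 \mathrm I_+\lesssim e^{-\lambda_0t}k(x)k(y)+F(\tau,x,y)+e^{-\tau g(|x|)}k(x-y).
\]
The ball of radius $\frac12$ centred at $x-x/(2|x|)$ lies in $B_1(x)\cap\{R-1<|z|<|x|\}$. On this ball the integrand of $F(\tau,x,y)$ is $\gtrsim e^{-\tau g(|x|)}k(x-y)$, by \eqref{eq:shift}. Hence the third term is $\lesssim F(\tau,x,y)$. Since a sum of two non-negative numbers is comparable with their maximum, Theorem~\ref{th:global} gives the upper bound.
\end{proof}

\subsection{Application to progressive intrinsic ultracontractivity}

In the terminology of \cite{KS}, the semigroup is \emph{progressively intrinsically ultracontractive} if, for large $t$, the kernel is comparable with $e^{-\lambda_0t}\varphi_0(x)\varphi_0(y)$ on a region $|x|\wedge|y|<r(t)$, where $r(t)$ increases to infinity. This property is immediate from \eqref{eq:ratio} and Lemma~\ref{lem:gs}.

\begin{corollary}
Assume \textup{(A1)--(A3)}, and let $b$ be as in Lemma~\ref{lem:kw}. Then
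\[
 u_t(x,y)\asymp e^{-\lambda_0t}\varphi_0(x)\varphi_0(y),\qquad t\geq8\tb,\quad|x|\wedge|y|<\frac t{2b}.
\]
\end{corollary}

Under an additional assumption linking $g$ with $|\log f|$, a larger region is derived from Theorem~\ref{th:main} in \cite[Section~5]{KS}.

\end{document}
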